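\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{question}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=remark]{remark}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\boxi}{box}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\key}{key}
\newcommand{\lbox}{\boxi_{\ell}}
\newcommand{\ubox}{\overline{\boxi}}
\newcommand{\cl}[1]{\mathrm{c}_{\mathrm{l}}^{#1}}
\newcommand{\cg}[1]{\mathrm{c}_{\mathrm{g}}^{#1}}
\newcommand{\calA}{\mathcal{A}}
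\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\chif}{\chi_{\mathrm{f}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\mathsf{NP}}

\title{On the Computational Complexity of\\ Local Dimension and Local Boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local dimension of a poset and the local boxicity of a graph relax dimension and boxicity: any number of partial linear extensions or coordinates may be used, and we count only how many of them involve a single element.
We determine the complexity of these parameters.
Deciding whether the local dimension is at most~$k$ is $\NP$-complete for every fixed $k\geq 3$, and deciding whether the local or the union boxicity is at most~$k$ is $\NP$-complete for every fixed $k\geq 2$.
All smaller values of~$k$ are solvable in polynomial time.
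For the two boxicity parameters this answers a question of Bl\"asius, Stumpf and Ueckerdt.
Further, each of the three parameters is $\NP$-hard to approximate within any constant factor.
The proofs use lexicographic powers: the local dimension of every sufficiently high power of a poset~$P$ equals the dimension of~$P$, and for adjacency posets we give a quantitative lower bound in terms of the fractional chromatic number.
\end{abstract}

\section{Introduction}

A poset~$P$ can be stored as a list of linear extensions such that $x\leq y$ in~$P$ exactly if no extension places $y$ below~$x$.
The length of a shortest such list is the \emph{dimension} $\dim(P)$ of Dushnik and Miller~\cite{DM}.
Ueckerdt~\cite{Ueckerdt} proposed to let each extension order only some of the elements, and to minimize the largest number of extensions in which one element occurs.
This is the \emph{local dimension} $\ldim(P)$ (see Section~\ref{sec:prelim} for formal definitions).
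The saving can be large: the standard example~$S_n$ has dimension~$n$ and local dimension at most~$3$.

The \emph{boxicity} $\boxi(G)$ of a graph~$G$ is the smallest~$d$ such that $G$ is an intersection graph of axis-parallel boxes in~$\mathbb{R}^d$~\cite{Roberts}.
Bl\"asius, Stumpf and Ueckerdt~\cite{BSU} relaxed it in the same way.
For the \emph{local boxicity} $\lbox(G)$ the dimension of the space is unrestricted, and we minimize the largest number of coordinates in which one box is bounded.
Their \emph{union boxicity} $\ubox(G)$ lies between $\lbox(G)$ and $\boxi(G)$.

The complexity of dimension and boxicity has been understood for decades~\cite{Yannakakis,Kratochvil}.
Hardness does not automatically pass to a local variant: for covers with star forests the global problem is $\NP$-complete, while the local one is solvable in polynomial time~\cite{KU}.
Bl\"asius, Stumpf and Ueckerdt raise the complexity of local and union boxicity in~\cite[Section~5]{BSU}.
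To our knowledge no hardness result was known for either parameter, nor for local dimension.
This paper settles all three cases.

\subsection{Contribution}

Table~\ref{tab:overview} compares our results with those known for the global parameters.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
 & in $\mathsf{P}$ & $\NP$-complete & hard to approximate within\\
\midrule
dimension & $k\leq2$ & $k\geq3$ \cite{Yannakakis} & $N^{1-\varepsilon}$ \cite{CLN}\\
local dimension & $k\leq2$ & $k\geq3$ (Thm.~\ref{thm:ldim}) & any constant (Thm.~\ref{thm:approx})\\
\midrule
boxicity & $k=1$ & $k\geq2$ \cite{Yannakakis,Kratochvil} & $N^{1-\varepsilon}$ \cite{CLN}\\
union boxicity & $k=1$ & $k\geq2$ (Thm.~\ref{thm:box}) & any constant (Thm.~\ref{thm:approx})\\
local boxicity & $k=1$ & $k\geq2$ (Thm.~\ref{thm:box}) & any constant (Thm.~\ref{thm:approx})\\
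\bottomrule
\end{tabular}
\caption{The two middle columns refer to deciding whether the parameter is at most a fixed~$k$. Here $N$ is the number of elements or vertices. The bounds of~\cite{CLN} assume $\NP\neq\mathsf{ZPP}$.}
\label{tab:overview}
\end{table}

\subparagraph*{Local dimension of lexicographic powers.}
Our reductions force a local representation to be global on part of the input.
The tool is the lexicographic power~$P^{[h]}$, which has the same dimension as~$P$.
Its local dimension, in contrast, grows with~$h$ until nothing is saved.

\begin{restatable}{theorem}{thmLimit}\label{thm:limit}
For every poset~$P$ with at least two elements we have $\ldim(P^{[h]})=\dim(P)$ for all sufficiently large~$h$.
\end{restatable}

The exponent that our proof provides is enormous and depends on~$|P|$.
For the adjacency poset~$A_G$ of a graph~$G$ we obtain a bound in terms of the fractional chromatic number~$\chif(G)$, and this bound does not involve the order of~$G$.

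\begin{restatable}{theorem}{thmFractional}\label{thm:fractional}
For every graph~$G$ and every $h\geq1$ we have
\[
\ldim\bigl(A_G^{[h]}\bigr)\geq\Bigl(\sqrt{1/\chif(G)}+\sqrt{2/h}\Bigr)^{-2}.
\]
\end{restatable}

\subparagraph*{Complexity for fixed $k$.}
Each of the local parameters becomes hard at the same value of~$k$ as its global counterpart.

\begin{restatable}{theorem}{thmLdim}\label{thm:ldim}
Deciding whether a poset has local dimension at most~$k$ is $\NP$-complete for every fixed $k\geq3$, and in~$\mathsf{P}$ for $k\leq2$.
\end{restatable}

\begin{restatable}{theorem}{thmBox}\label{thm:box}
Deciding whether a graph has local boxicity at most~$k$ is $\NP$-complete for every fixed $k\geq2$, and in~$\mathsf{P}$ for $k=1$. The same holds for union boxicity.
\end{restatable}

The polynomial cases are simple observations, which we include for completeness.

\subparagraph*{Hardness of approximation.}
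Theorem~\ref{thm:fractional} transfers a gap for graph coloring to the local parameters.

\begin{restatable}{theorem}{thmApprox}\label{thm:approx}
Local dimension, local boxicity and union boxicity are $\NP$-hard to approximate within any constant factor.
Moreover, there is a $c>0$ such that none of them can be approximated in polynomial time within a factor of $(\log N)^c$ on inputs with $N$ elements or vertices, unless $\NP\subseteq\mathsf{DTIME}(2^{\operatorname{polylog} n})$.
\end{restatable}

\subsection{Related Work}

\subparagraph*{Complexity of local covering numbers.}
Local boxicity is a local covering number in the sense of Knauer and Ueckerdt~\cite{KU}.
Our starting point is the work of Goetze and Schwebler~\cite{GS}, who prove that the local covering problems for bipartite and for complete bipartite graphs are $\NP$-complete.
We build on three of their ideas.
First, they raise a local covering number by one with a blow-up containing so many copies of a graph that one copy escapes the few guests at a given vertex.
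Second, they use a vertex that cannot afford further guests to make a local cover essentially global.
Third, they bound local covering numbers from below by means of the fractional chromatic number.

Their constructions do not apply as they stand.
The star-blowups of~\cite{GS} raise the global covering number as well, whereas we need to raise the local parameter and keep the global one fixed.
Lexicographic products achieve this.
Lemma~\ref{lem:step}, Section~\ref{sec:two} and Theorem~\ref{thm:fractional} are our counterparts of the three ideas.

\subparagraph*{Local dimension and local boxicity in the literature.}
Earlier work on these parameters is structural and extremal; see \cite{BPSTT,BGT,Kim,Damasdi} for local dimension and \cite{BSU,EL,MM} for local boxicity.
Kim et al.~\cite{Kim} study local dimension through covers with difference graphs, and so do we.
Posets whose local dimension and dimension agree and are large are known: Barrera-Cruz et al.~\cite{BPSTT} obtain them from the Product Ramsey Theorem, and Lewis~\cite{Lewis} and Hodor and Sordyl~\cite{HS} give further proofs.
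All of these examples are products of chains.
Lewis also proves inequalities for lexicographic sums and asks whether they can be improved; we return to this in Section~\ref{sec:lewis}.
Hegde and Jain~\cite{HJ} and Chalermsook, Laekhanukit and Nanongkai~\cite{CLN} derive the inapproximability of dimension from graph coloring, and Lemma~\ref{lem:yes} follows the graph product approach of~\cite{CLN}.

\section{Preliminaries}\label{sec:prelim}

All graphs and posets are finite and non-empty, and logarithms are binary.

\subparagraph*{Covers.}
Let $\calG$ be a graph class.
A \emph{$\calG$-cover} of a \emph{host} graph~$H$ is a finite family of subgraphs of~$H$ from~$\calG$, the \emph{guests}, which together contain all edges of~$H$.
Guests may have isolated vertices.
A guest \emph{hits} each of its vertices, and $\hit(v)$ is the number of guests hitting~$v$.
The cover is \emph{$k$-local} if $\hit(v)\leq k$ for all~$v$.
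We write $\cg{\calG}(H)$ for the least number of guests in a $\calG$-cover and $\cl{\calG}(H)$ for the least~$k$ admitting a $k$-local one.
Our guest classes are hereditary, so a cover restricts to a cover of every induced subgraph of the host.
We denote a guest and its restriction by the same letter.

\subparagraph*{Dimension and boxicity.}
A \emph{partial linear extension} of a poset~$P$ is a linear extension of a subposet.
A \emph{local realizer} is a family of partial linear extensions such that for all $x\not\leq y$ in~$P$ some member~$L$ satisfies $y<_Lx$.
Its \emph{frequency} is the largest number of members containing a common element.
For $|P|\geq2$, the local dimension $\ldim(P)$ is the least frequency of a local realizer, and $\dim(P)$ is the least size of a local realizer that consists of linear extensions of all of~$P$.

Let $\calC$ be the class of complements of interval graphs.
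Then $\boxi(G)=\cg{\calC}(\overline G)$ and $\lbox(G)=\cl{\calC}(\overline G)$, while $\ubox(G)$ is the least number of vertex-disjoint unions of graphs from~$\calC$ that cover~$\overline G$~\cite{BSU}.
Hence
\begin{equation}\label{eq:box}
\lbox(G)\leq\ubox(G)\leq\boxi(G).
\end{equation}
A minimal local realizer or cover has at most one member per ordered pair of elements or vertices.
As interval graphs can be recognized in polynomial time, the decision problems in Theorems~\ref{thm:ldim} and~\ref{thm:box} lie in~$\NP$.
We reduce from the following two problems.

\begin{theorem}[Yannakakis~\cite{Yannakakis}, Kratochv\'il~\cite{Kratochvil}]\label{thm:known}
For every fixed $k\geq3$ it is $\NP$-complete to decide whether a poset has dimension at most~$k$.
It is $\NP$-complete to decide whether a graph has boxicity at most~$2$.
\end{theorem}

\subparagraph*{Difference graphs.}
For a poset~$P$, let $H_P$ be the bipartite graph with two vertices $x^-$ and $x^+$ for each $x\in P$, in which $x^-y^+$ is an edge if and only if $x\not\leq y$.
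Let $G_P$ be the complement of~$H_P$.
Let $\calD$ be the class of \emph{difference graphs}, that is, of bipartite graphs without an induced~$2K_2$.
A subgraph~$D$ of~$H_P$ lies in~$\calD$ if and only if
\begin{equation}\label{eq:diff}
x^-y^+,\ u^-v^+\in E(D)\quad\text{implies}\quad x^-v^+\in E(D)\ \text{ or }\ u^-y^+\in E(D).
\end{equation}
The next lemma is classical~\cite{Cogis,Yannakakis}.

\begin{lemma}\label{lem:ferrers}
Let $P$ be a poset with at least two elements.
\begin{enumerate}
\item For a partial linear extension~$L$, the edges $x^-y^+$ with $y<_Lx$ form a difference subgraph of~$H_P$.
\item For a difference subgraph~$D$ of~$H_P$ there is a linear extension~$L$ of~$P$ with $y<_Lx$ for all $x^-y^+\in E(D)$.
\end{enumerate}
In particular, $\dim(P)=\cg{\calD}(H_P)$.
\end{lemma}
\begin{proof}
(i) If $y<_Lx$ then $x\not\leq y$, so we obtain a subgraph of~$H_P$.
If $y<_Lx$ and $v<_Lu$, where without loss of generality $y\leq_Lv$, then $y<_Lu$. This is~\eqref{eq:diff}.

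(ii) Add to the strict order of~$P$ an arc from $y$ to~$x$ for each $x^-y^+\in E(D)$.
It suffices to show that the resulting digraph is acyclic.
A cycle gives edges $x_1^-y_1^+,\dots,x_m^-y_m^+$ of~$D$ with $x_i\leq y_{i+1}$ for all~$i$ modulo~$m$.
Take such a sequence with $m$ minimal.
Then $m\geq2$, since $x_1\not\leq y_1$.
As $x_1^-y_2^+$ is not an edge, \eqref{eq:diff} gives $x_2^-y_1^+\in E(D)$.
Replacing the first two edges by this one yields a shorter sequence, a contradiction.
\end{proof}

\begin{definition}
A parameter~$p$ of posets is \emph{sandwiched} if $\cl{\calD}(H_P)\leq p(P)\leq\dim(P)$ for all posets~$P$ with at least two elements.
\end{definition}

\begin{lemma}\label{lem:sandwich}
The parameters $\ldim(P)$, $\lbox(G_P)$ and $\ubox(G_P)$ are sandwiched.
\end{lemma}
\begin{proof}
For $\ldim(P)$ this follows from Lemma~\ref{lem:ferrers}(i).
Interval graphs have no induced~$C_4$, so every $\calC$-cover of~$H_P$ is a $\calD$-cover and $\cl{\calD}(H_P)\leq\lbox(G_P)$.
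By~\eqref{eq:box} it remains to prove $\boxi(G_P)\leq d:=\dim(P)$.
Let $x_1,\dots,x_d\in\{1,\dots,|P|\}$ be the positions of~$x$ in $d$ linear extensions realizing~$P$, and assign
\begin{equation}\label{eq:boxes}
x^-\mapsto\prod_{i=1}^d\,[\,2x_i,\ 2|P|+1\,],\qquad x^+\mapsto\prod_{i=1}^d\,[\,0,\ 2x_i+1\,].
\end{equation}
Boxes of the same kind meet.
The boxes of $x^-$ and $y^+$ meet if and only if $x_i\leq y_i$ for all~$i$, that is, if and only if $x\leq y$.
\end{proof}

\subparagraph*{Lexicographic products and adjacency posets.}
The \emph{lexicographic product} $Q[S]$ of two posets consists of the pairs $(q,s)$, where $(q,s)\leq(q',s')$ if $q<q'$, or if $q=q'$ and $s\leq s'$.
The sets $\{q\}\times S$ are its \emph{blocks}.
Each block is a copy of~$S$, and any choice of one element per block is a copy of~$Q$.
By a theorem of Hiraguchi~\cite{Hiraguchi}, $\dim(Q[S])=\max\{\dim(Q),\dim(S)\}$.
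We put $P^{[1]}=P$ and $P^{[h+1]}=P[P^{[h]}]$.
Thus $P^{[h]}$ consists of the words of length~$h$ over~$P$, compared at the first position where they differ, and $\dim(P^{[h]})=\dim(P)$.

The \emph{adjacency poset}~$A_G$ of a graph~$G$ has elements $a_v$ and $b_v$ for $v\in V(G)$.
Its strict relations are $a_u<b_v$ for adjacent $u$ and~$v$.
The \emph{standard example} $S_k=A_{K_k}$ has dimension~$k$ for $k\geq2$~\cite{DM}.

\subparagraph*{Fractional chromatic number.}
We use the dual description of~$\chif(G)$~\cite{SU}: it is the largest~$\rho$ for which some probability distribution on~$V(G)$ gives every independent set probability at most~$1/\rho$.
In particular $\chif(G)\geq|V(G)|/\alpha(G)$, where $\alpha(G)$ is the independence number.

\section{A lower bound on the local dimension of lexicographic powers}

In this section we prove Theorem~\ref{thm:fractional}.
A single difference graph can cover the edges $a_v^-b_v^+$ only for an independent set of vertices~$v$, so a global cover for~$A_G$ is a coloring of~$G$.
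A local cover evades this by giving each such edge a guest of its own.
We show that in a lexicographic power it cannot do so at every position of the words.
The argument is an energy increment of the kind familiar from regularity lemmas.

\begin{lemma}\label{lem:energy}
For every graph~$G$ and $R=A_G^{[h]}$ we have $\cl{\calD}(H_R)\geq\bigl(\sqrt{1/\chif(G)}+\sqrt{2/h}\bigr)^{-2}$.
\end{lemma}
\begin{proof}
Let $\rho=\chif(G)$, and let $\pi$ be a distribution on~$V(G)$ in which independent sets have probability at most~$1/\rho$.
Let $X=X_1\cdots X_h$ be a random element of~$R$ with independent letters, each of which equals~$a_v$ with probability $\pi(v)/2$ and $b_v$ with probability $\pi(v)/2$.
Fix a $\calD$-cover of~$H_R$ and put
\[
\kappa=\tfrac12\,\E\bigl[\hit(X^-)+\hit(X^+)\bigr].
\]
It suffices to prove $1\leq\sqrt{\kappa/\rho}+\sqrt{2\kappa/h}$.

\emph{Choice of a position.}
Let $w$ be a word of length at most~$h$, and extend it by random letters to an element $x\in R$.
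For a guest~$D$, let $f_D(w)$ and $g_D(w)$ be the probabilities that $D$ hits $x^-$ and~$x^+$, respectively.
Write $W_i=X_1\cdots X_i$. For every $0\leq i\leq h$ we have
\begin{equation}\label{eq:kappa}
\tfrac12\sum_D\E\bigl[f_D(W_i)^2+g_D(W_i)^2\bigr]\leq\tfrac12\sum_D\E\bigl[f_D(W_i)+g_D(W_i)\bigr]=\kappa.
\end{equation}
The sequences $(f_D(W_i))_i$ and $(g_D(W_i))_i$ are martingales, so their increments are orthogonal.
By~\eqref{eq:kappa} for $i=h$, the numbers
\[
\Delta_i=\tfrac12\sum_D\E\Bigl[\bigl(f_D(W_i)-f_D(W_{i-1})\bigr)^2+\bigl(g_D(W_i)-g_D(W_{i-1})\bigr)^2\Bigr],\qquad 1\leq i\leq h,
\]
sum to at most~$\kappa$. Fix an~$i$ with $\Delta_i\leq\kappa/h$.

\emph{Independent sets.}
Let $w$ have length $i-1$ and let $v\in V(G)$.
If $x$ begins with $wa_v$ and $y$ begins with $wb_v$, then $x\not\leq y$, so $x^-y^+$ is an edge of~$H_R$.
Let $I_D(w)$ be the set of those~$v$ for which $D$ contains at least one such edge.
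This set is independent in~$G$.
Indeed, suppose that $x^-y^+$ and $\tilde x^-\tilde y^+$ are such edges of~$D$ for two adjacent vertices.
Then $x<\tilde y$ and $\tilde x<y$, contrary to~\eqref{eq:diff}.

Extend $wa_v$ and $wb_v$ independently at random to $x$ and~$y$.
Some guest contains $x^-y^+$, so the union bound gives
\begin{equation}\label{eq:covered}
1\leq\sum_{D:\,v\in I_D(w)}f_D(wa_v)\,g_D(wb_v)\leq\tfrac12\sum_{D:\,v\in I_D(w)}\bigl(f_D(wa_v)^2+g_D(wb_v)^2\bigr).
\end{equation}

\emph{Averaging.}
Now let $w=W_{i-1}$, and let $v$ be drawn from~$\pi$ independently of~$w$.
For a family $z=(s_D,t_D)_D$ of real functions of $(w,v)$, define a seminorm by
\[
\|z\|^2=\tfrac12\,\E\sum_{D:\,v\in I_D(w)}(s_D^2+t_D^2).
\]
Let $z_0=(f_D(w),g_D(w))_D$ and $z_1=(f_D(wa_v),g_D(wb_v))_D$.
By~\eqref{eq:covered} we have $\|z_1\|\geq1$.
Since $z_0$ does not depend on~$v$ and $\pi(I_D(w))\leq1/\rho$, inequality~\eqref{eq:kappa} gives $\|z_0\|^2\leq\kappa/\rho$.
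Since $\pi(v)$ is twice the probability of each of the letters $a_v$ and~$b_v$, we have $\|z_1-z_0\|^2\leq2\Delta_i\leq2\kappa/h$.
The triangle inequality completes the proof.
\end{proof}

Together with Lemma~\ref{lem:sandwich} this gives the bound from the introduction.

\thmFractional*

\section{Complexity of the local parameters for fixed \texorpdfstring{$k$}{k}}

Lemma~\ref{lem:energy} sees only a fractional relaxation, which is too coarse to separate dimension~$k$ from dimension $k+1$.
In this section we force exactly $k$ guests to cover a whole copy of a given poset.
Section~\ref{sec:homogeneous} provides the construction, Section~\ref{sec:three} applies it for $k\geq3$, and Section~\ref{sec:two} treats the boxicity parameters for $k=2$.

\subsection{Homogeneous copies}\label{sec:homogeneous}

Consider a $\calD$-cover of~$H_R$ for a poset~$R$.
A guest \emph{hits} $x\in R$ if it hits $x^-$ or~$x^+$, and we put $\load(x)=\hit(x^-)+\hit(x^+)$.
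Let $\lambda(R)$ be the least possible maximum load over all $\calD$-covers of~$H_R$.
Clearly $\lambda(R)\leq2\,\cl{\calD}(H_R)$.

\begin{definition}
A subposet~$P$ of~$R$ is \emph{homogeneous of type $(\calA,\calB)$} if, for every $x\in P$, the set of guests hitting~$x^-$ is~$\calA$ and the set of guests hitting~$x^+$ is~$\calB$.
\end{definition}

In this situation the guests in $\calA\cap\calB$ cover~$H_P$.
If $|P|\geq2$, Lemma~\ref{lem:ferrers} therefore gives
\begin{equation}\label{eq:homogeneous}
\dim(P)\leq|\calA\cap\calB|.
\end{equation}

The following lemma is the core of the reductions.
It is essential that $r$ does not depend on~$P$.

\begin{lemma}\label{lem:step}
Let $Q$ be a poset and let $j\geq0$ be an integer with $j\leq\lambda(Q)$.
Put $m=j|Q|^2+1$ and $r=4^m$.
Let $P$ be any poset and $R=Q[P^{[r]}]$.
Then for every $\calD$-cover of~$H_R$ with all loads at most~$j$, the poset~$R$ contains a homogeneous copy of~$P$.
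\end{lemma}
\begin{proof}
We first show that some block of~$R$ is hit by fewer than~$m$ guests.
Suppose not.
For each $q\in Q$, list $m$ distinct guests hitting the block of~$q$, each paired with an element of that block which it hits.
Choose one pair $(D_q,x_q)$ from each list, uniformly and independently.
Let $q\neq q'$.
Whatever $x_{q'}$ is, at most~$j$ guests hit it, so $D_q$ hits~$x_{q'}$ with probability at most~$j/m$.
As $|Q|^2j/m<1$, there is an outcome in which no~$D_q$ hits an~$x_{q'}$ with $q'\neq q$.

The elements~$x_q$ form a copy of~$Q$, so the cover restricts to a cover of~$H_Q$.
The restriction of~$D_q$ has no vertices besides $x_q^-$ and~$x_q^+$, which are not adjacent.
We may thus discard all the guests~$D_q$.
This lowers the load of every~$x_q$ and leaves a cover of~$H_Q$ with all loads at most $j-1$, contradicting $j\leq\lambda(Q)$.

Take a block hit by fewer than~$m$ guests.
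Color each of its elements~$x$ with the pair formed by the set of guests hitting~$x^-$ and the set of guests hitting~$x^+$.
This uses at most~$r$ colors.
It remains to recall the folklore fact that every $r$-coloring of~$P^{[r]}$ has a monochromatic copy of~$P$.
This is trivial for $r=1$.
For $r\geq2$, write $P^{[r]}=P[P^{[r-1]}]$.
If every block contains the last color, choose an element of that color in each block.
Otherwise some block uses only $r-1$ colors, and induction applies.
\end{proof}

Repeating the lemma raises the load one unit at a time, while the dimension stays fixed.

\begin{corollary}\label{cor:limit}
For every poset~$P$ with at least two elements we have $\lambda(P^{[h]})\geq2\dim(P)$ for all sufficiently large~$h$.
\end{corollary}
\begin{proof}
As $\lambda$ is monotone under taking subposets, it suffices to find one such~$h$.
We show by induction on $j\leq2\dim(P)$ that some power of~$P$ satisfies $\lambda\geq j$.
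The case $j=0$ is trivial.
Let $j<2\dim(P)$, let $Q=P^{[h]}$ satisfy $\lambda(Q)\geq j$, and take~$r$ from Lemma~\ref{lem:step}.
Suppose that $Q[P^{[r]}]=P^{[h+r]}$ has a cover with all loads at most~$j$.
Then it has a homogeneous copy of~$P$, of some type $(\calA,\calB)$.
By~\eqref{eq:homogeneous} we get $2\dim(P)\leq|\calA|+|\calB|\leq j$, a contradiction.
Hence $\lambda(P^{[h+r]})\geq j+1$.
\end{proof}

Since $\lambda(R)/2\leq\cl{\calD}(H_R)\leq\ldim(R)\leq\dim(R)$ for $R=P^{[h]}$, and $\dim(R)=\dim(P)$, we obtain the following.

\thmLimit*

\subsection{Three or more guests per element}\label{sec:three}

We cannot afford to apply Corollary~\ref{cor:limit} to the input of a reduction, because the exponent would depend on its size.
We apply it once to a standard example, and use Lemma~\ref{lem:step} only once on the input.

Fix $k\geq2$.
Let $Q_k$ be a lexicographic power of~$S_k$ with $\lambda(Q_k)\geq2k$, and let $r_k$ be the exponent given by Lemma~\ref{lem:step} for $Q=Q_k$ and $j=2k$.
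Both depend on~$k$ alone.
For a poset~$P$ define
\[
R_k(P)=Q_k\bigl[P^{[r_k]}\bigr].
\]
This poset has $|Q_k|\cdot|P|^{r_k}$ elements and can be constructed in polynomial time.

\begin{lemma}\label{lem:reduction}
Let $k\geq2$, let $P$ be a poset with at least two elements, and let $R=R_k(P)$.
\begin{enumerate}
\item If $\dim(P)\leq k$, then $\dim(R)=k$.
\item For every $k$-local $\calD$-cover of~$H_R$ there is a homogeneous copy of~$P$. In particular, $\cl{\calD}(H_R)\leq k$ implies $\dim(P)\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Hiraguchi's theorem and $\dim(Q_k)=k$ give~(i).
In a $k$-local cover all loads are at most~$2k$, so (ii) follows from Lemma~\ref{lem:step} and~\eqref{eq:homogeneous}.
\end{proof}

A sandwiched parameter~$p$ thus satisfies $p(R_k(P))\leq k$ if and only if $\dim(P)\leq k$.
With Theorem~\ref{thm:known} this yields hardness for all of them at once.

\begin{corollary}\label{cor:hard}
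For every sandwiched parameter~$p$ and every fixed $k\geq3$, deciding whether $p(P)\leq k$ is $\NP$-hard.
\end{corollary}

\thmLdim*
\begin{proof}
For $k\geq3$ combine Lemma~\ref{lem:sandwich} and Corollary~\ref{cor:hard}.

Two incomparable elements occur together in at least two members of any local realizer, once in each order.
So $\ldim(P)\leq1$ holds exactly for chains.
If the frequency is at most~$2$, then all elements of a non-trivial component of the incomparability graph lie in the same two members, and these realize the component.
The components are linearly ordered in~$P$.
Concatenating their realizers shows that $\ldim(P)\leq2$ if and only if $\dim(P)\leq2$.
The latter can be tested in polynomial time, see~\cite{Yannakakis}.
\end{proof}

\subsection{Two guests per vertex}\label{sec:two}

Corollary~\ref{cor:hard} shows that local and union boxicity are hard for $k\geq3$, even on complements of bipartite graphs.
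For $k=2$ we reduce from boxicity.
We place copies of the input graph into a frame of constant size.
Every $2$-local cover exhausts the capacity of six frame vertices, and these force one of the copies into their two guests.

Let $T$ be the antichain on three elements and let $R=R_2(T)$.
Since $\dim(T)=2$, we have $\dim(R)=2$.
For a graph~$F$, let $F^*$ be the disjoint union of~$G_R$ and one copy~$F_z$ of~$F$ for each $z\in R$, with the following additional edges:
every vertex of~$F_z$ is joined to all $x^-$ with $x\leq z$ and to all $y^+$ with $z\leq y$.

\begin{lemma}\label{lem:two}
If $\boxi(F)\leq2$, then $\boxi(F^*)\leq2$. If $\lbox(F^*)\leq2$, then $\boxi(F)\leq2$.
\end{lemma}
\begin{proof}
Suppose that $\boxi(F)\leq2$.
Represent $G_R$ in the plane by~\eqref{eq:boxes}.
For each $z\in R$, scale a representation of~$F$ into the square $[2z_1,2z_1+1]\times[2z_2,2z_2+1]$.
These squares are pairwise disjoint.
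The square of~$z$ lies inside the box of~$x^-$ if $x\leq z$, and misses it otherwise.
It lies inside the box of~$y^+$ if $z\leq y$, and misses it otherwise.
So we have represented~$F^*$.

Now consider a $2$-local $\calC$-cover of the complement of~$F^*$.
It restricts to a $2$-local $\calD$-cover of the induced subgraph~$H_R$.
Lemma~\ref{lem:reduction} gives a homogeneous copy of~$T$.
By~\eqref{eq:homogeneous}, its six vertices are all hit by the same two guests $X$ and~$Y$, and by no others.

Apply Lemma~\ref{lem:ferrers}(ii) to the restriction of~$X$ to this copy, and call its elements $1,2,3$ in the order of the resulting linear extension.
Among the edges $i^-j^+$ with $i\neq j$, the guest~$X$ contains only edges with $i>j$.
Hence $Y$ contains all three with $i<j$.
By~\eqref{eq:diff}, $Y$ cannot contain both $i^-j^+$ and $j^-i^+$.
Thus $Y$ contains exactly the three edges with $i<j$, and $X$ exactly the three with $i>j$.

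Let $p$ be a vertex of the copy~$F_2$ belonging to the element~$2$.
In~$F^*$ it is adjacent to $2^-$ and~$2^+$, but not to $1^-$ or~$3^-$.
We claim that $p3^-$ is not an edge of~$Y$.
We may assume that $Y$ hits~$p$.
Assign closed intervals~$I(u)$ to the vertices of~$Y$ so that exactly the edges of~$Y$ correspond to disjoint pairs.
The intervals $I(1^-)$ and $I(3^+)$ are disjoint, and by reflection we may assume that $I(1^-)$ is the left one.
Let $s$ be its right endpoint and let $t>s$ be the left endpoint of~$I(3^+)$. Then:
\begin{itemize}[nosep]
\item $I(3^-)$ meets both $I(1^-)$ and $I(3^+)$, so it contains $[s,t]$;
\item $I(2^+)$ meets $I(3^+)$ and misses $I(1^-)$, so it lies to the right of~$s$;
\item $I(2^-)$ meets $I(1^-)$ and misses $I(3^+)$, so it lies to the left of~$t$.
\end{itemize}
The interval~$I(p)$ meets both $I(2^+)$ and~$I(2^-)$.
It therefore meets $[s,t]\subseteq I(3^-)$, which proves the claim.

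Only $X$ and~$Y$ hit~$3^-$, so $p3^-$ is an edge of~$X$.
Exchanging $1$ with~$3$ and $X$ with~$Y$ shows that $p1^-$ is an edge of~$Y$.
Every vertex of~$F_2$ is thus hit by $X$ and~$Y$, and hence by no other guest.
These two guests cover the complement of~$F_2$, so $\boxi(F)\leq2$.
\end{proof}

\thmBox*
\begin{proof}
For $k\geq3$ use Lemma~\ref{lem:sandwich} and Corollary~\ref{cor:hard}.
For $k=2$, Lemma~\ref{lem:two} and~\eqref{eq:box} show that each of $\lbox(F^*)\leq2$ and $\ubox(F^*)\leq2$ is equivalent to $\boxi(F)\leq2$, and Theorem~\ref{thm:known} applies.
Finally, each of $\lbox(G)\leq1$ and $\ubox(G)\leq1$ says that every component of~$\overline G$ lies in~$\calC$, which can be tested in polynomial time.
\end{proof}

\section{Hardness of approximation}

We now combine Lemma~\ref{lem:energy} with a gap for coloring graphs of bounded degree.

\begin{theorem}[Petrank~\cite{Petrank}; Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS}]\label{thm:gap}
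There is an $\varepsilon>0$ such that it is $\NP$-hard to distinguish $3$-colorable $5$-regular graphs from $5$-regular graphs in which every $3$-coloring of the vertices leaves at least an $\varepsilon$-fraction of the edges monochromatic.
\end{theorem}

We may assume that $\varepsilon$ is rational and at most~$1/2$, so that $\theta=1/(1-\varepsilon/2)$ lies in $(1,4/3]$.
Let $F$ be a $5$-regular graph on $n$ vertices, and let $G_1$ be the Cartesian product of $F$ and~$K_3$.
That is, $(v,c)$ and $(v',c')$ are adjacent if $v=v'$ and $c\neq c'$, or if $vv'\in E(F)$ and $c=c'$.
The graph~$G_1$ is $7$-regular.
Let $G_t$ be its $t$-th lexicographic power.
Its vertices are the words of length~$t$ over~$V(G_1)$, and two words are adjacent if their letters are adjacent at the first position where they differ.

\begin{lemma}\label{lem:no}
If every $3$-coloring of~$F$ leaves at least an $\varepsilon$-fraction of the edges monochromatic, then $\chif(G_t)\geq|V(G_t)|/\alpha(G_t)\geq(3\theta)^t$.
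\end{lemma}
\begin{proof}
An independent set of size $n-s$ in~$G_1$ is a proper $3$-coloring of all but $s$ vertices of~$F$.
Any extension of it has at most $5s$ monochromatic edges, so $5s\geq\varepsilon\cdot5n/2$.
Hence $\alpha(G_1)\leq n/\theta$.
In an independent set of~$G_t$, the letters that follow a given prefix form an independent set of~$G_1$.
Thus $\alpha(G_t)\leq(n/\theta)^t$, while $|V(G_t)|=(3n)^t$.
\end{proof}

\begin{lemma}\label{lem:yes}
If $F$ is $3$-colorable, then $\dim(A_{G_t})\leq51\cdot3^t$.
\end{lemma}
\begin{proof}
A proper $3$-coloring~$\gamma$ of~$F$ gives the proper $3$-coloring $(v,c)\mapsto\gamma(v)+c\bmod3$ of~$G_1$.
For a sequence~$\sigma$ of colors, let $W_\sigma$ be the set of words whose letters have these colors.
Two distinct words in~$W_\sigma$ have non-adjacent letters at the first position where they differ.
Further, at most $49$ other vertices lie within distance two of any vertex of~$G_1$.
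So $V(G_1)$ can be partitioned into $50$ classes, within each of which the closed neighborhoods $N[j]$ are pairwise disjoint.

Write $P=A_{G_t}$. By Lemma~\ref{lem:ferrers} it suffices to find a $\calD$-cover of~$H_P$ with at most $51\cdot3^t$ guests.
Take a linear extension that lists all~$a_u$ before all~$b_v$, and a second one in which the order within both groups is reversed.
The two corresponding guests cover all edges except the edges $a_u^-b_v^+$, where $u$ and~$v$ are equal or non-adjacent in~$G_t$.
The edges with $u=v$ are covered by the $3^t$ complete bipartite guests $\{a_u^-b_v^+: u,v\in W_\sigma\}$, where $\sigma$ has length~$t$.

For the remaining edges, fix a position $i\leq t$, a color sequence~$\sigma$ of length $i-1$, and one of the $50$ classes~$J$.
Consider a word~$u$ whose prefix~$w$ of length $i-1$ lies in~$W_\sigma$.
If $u_i\in J$, put $\key(a_u)=(w,u_i)$; otherwise $a_u$ gets no key.
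If $u_i\in N[j]$ for some, necessarily unique, $j\in J$, put $\key(b_u)=(w,j)$; otherwise put $\key(b_u)=*$.
Elements belonging to other words get no key.

Suppose that $a_u$ and $b_v$ have keys and that these differ.
Then either the prefixes of $u$ and~$v$ differ, or they agree and $v_i\notin N[u_i]$.
In both cases $u$ and~$v$ are non-adjacent, so $a_u^-b_v^+$ is an edge of~$H_P$.
Order the keys linearly.
The edges with $\key(a_u)<\key(b_v)$ satisfy~\eqref{eq:diff}, and so do those with $\key(a_u)>\key(b_v)$.
We take both graphs as guests.

If $u$ and~$v$ are non-adjacent and first differ at position~$i$, then $v_i\notin N[u_i]$.
So $a_u^-b_v^+$ is covered by one of the two guests for~$i$, the colors of the common prefix, and the class of~$u_i$.
The total number of guests is
\[
2+3^t+\sum_{i=1}^t100\cdot3^{i-1}=2+3^t+50(3^t-1)\leq51\cdot3^t.\qedhere
\]
\end{proof}

\thmApprox*
\begin{proof}
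Let $p$ be one of the three parameters of Lemma~\ref{lem:sandwich}.
Given $F$ and~$t$, put $h=\lceil2(3\theta)^t\rceil$ and $R=A_{G_t}^{[h]}$.
If $F$ is $3$-colorable, Lemma~\ref{lem:yes} gives
\[
p(R)\leq\dim(R)=\dim(A_{G_t})\leq51\cdot3^t.
\]
In the other case of Theorem~\ref{thm:gap}, Lemmas~\ref{lem:energy} and~\ref{lem:no} give
\[
p(R)\geq\cl{\calD}(H_R)\geq\bigl(2\,(3\theta)^{-t/2}\bigr)^{-2}=(3\theta)^t/4.
\]
An approximation within a factor smaller than $\theta^t/204$ therefore distinguishes the two cases.

The poset~$R$ has $(2(3n)^t)^h$ elements, and $G_R$ has twice as many vertices.
For fixed~$t$ this is polynomial in~$n$.
Since $\theta^t/204$ tends to infinity with~$t$, the first statement follows.

For the second statement take $t=\lceil\log\log n\rceil$.
As $3\theta\leq4$, we have $h=O(\log^2n)$, and the order~$N$ of the instance satisfies $\log N=O(th\log n)=O(\log^4n)$.
The gap is at least $(\log n)^{\log\theta}/204$.
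For $c=(\log\theta)/5$ and large~$n$ this exceeds $(\log N)^c$.
A polynomial-time approximation within $(\log N)^c$ would thus solve an $\NP$-hard problem in time $2^{O(\log^4n)}$.
\end{proof}

\begin{remark}
If $\pi$ is uniform, the proof of Lemma~\ref{lem:energy} bounds the average hitcount, with $|V(G)|/\alpha(G)$ in place of~$\chif(G)$.
By Lemma~\ref{lem:no}, Theorem~\ref{thm:approx} therefore also holds for the least \emph{average} number of members of a local realizer that contain an element.
This parameter is the relative dimension studied in~\cite{DHMST}.
\end{remark}

\section{Discussion}

Theorems~\ref{thm:ldim} and~\ref{thm:box} classify the three decision problems for every fixed~$k$.
Approximation is not settled to the same extent, and we discuss it in Section~\ref{sec:poly}.
Sections~\ref{sec:height} and~\ref{sec:lewis} concern restricted inputs and lexicographic products.

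\subsection{Polynomial factors?}\label{sec:poly}

Theorem~\ref{thm:approx} is far weaker than the factor $N^{1-\varepsilon}$ known for dimension and boxicity~\cite{CLN}.
The loss is inherent in Lemma~\ref{lem:energy}: its bound is at most $h/2$, while $A_G^{[h]}$ has at least $2^h$ elements.

\begin{question}
Is there a $\delta>0$ such that local dimension is $\NP$-hard to approximate within a factor of~$N^\delta$?
\end{question}

\subsection{Posets of height two}\label{sec:height}

Dimension remains $\NP$-complete for every fixed $k\geq3$ on posets of height two~\cite{Yannakakis,FMP}.
Height is multiplicative under lexicographic products.
Applied to these instances, our reduction therefore produces posets whose height is bounded by a function of~$k$.
That function is huge, and so is the degree of the polynomial that bounds the running time.

\begin{question}
For which fixed~$k$ is it $\NP$-complete to decide whether a poset of height two has local dimension at most~$k$?
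\end{question}

\subsection{Local dimension of lexicographic products}\label{sec:lewis}

Lewis proves an inequality for lexicographic sums that implies $\ldim(Q[S])\leq\ldim(Q)+\ldim(S)$, and asks whether his bounds can be improved~\cite{Lewis}.
Theorem~\ref{thm:fractional} shows that nothing close to Hiraguchi's formula holds for local dimension.

\begin{corollary}
There are no constants $c<2$ and $C$ such that all posets $Q$ and~$S$ satisfy $\ldim(Q[S])\leq c\cdot\max\{\ldim(Q),\ldim(S)\}+C$.
\end{corollary}
\begin{proof}
Suppose there are; we may assume $c>1$. Let $h=2^j$ with $j\geq1$.
Starting from $\ldim(S_h)\leq3$ and doubling the exponent $j$ times gives $\ldim(S_h^{[h]})=O(c^j)$.
Since $\chif(K_h)=h$, Theorem~\ref{thm:fractional} gives $\ldim(S_h^{[h]})\geq2^j/8$.
This is a contradiction for large~$j$.
\end{proof}

We do not know how fast the limit in Theorem~\ref{thm:limit} is reached.

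\begin{question}
Is there a function~$f$ such that $\ldim(P^{[h]})=\dim(P)$ for every poset~$P$ and all $h\geq f(\dim(P))$?
\end{question}

\end{document}
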